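\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\pH}{\pi_{\mathrm H}}
\newcommand{\pA}{\pi_{\mathrm A}}

\title{\bf A short proof that triple-trees\\ encode triangulated $3$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Encodings by trees are a basic tool of random geometry in two dimensions, but few are known in three. Budd and Lionni found one: certain triples of plane trees are in bijection with a family of triangulated $3$-spheres that carry a spanning tree of edges and a spanning tree of tetrahedra. We give a short, self-contained proof of their theorem. A single count of Euler characteristics shows both that the distinguished edges form a tree and that the triangulation is a manifold. This manifold is then seen to be a union of three balls, two of which meet in a disc, and is therefore a sphere. Local constructions, collapses and discrete Morse theory are not needed.
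\end{abstract}

\section{Introduction}

\subsection{Trees as building blocks of random geometry}

A planar map with a spanning tree can be taken apart into two plane trees \cite{Mullin}, and decompositions of this kind underlie much of the theory of random surfaces. Nothing comparable is available for general triangulations of the $3$-sphere. It is not even known whether their number is exponentially bounded in the number of tetrahedra \cite{DJ,DP}.

Budd and Lionni \cite{BL} singled out a family of decorated triangulations that can be encoded by three plane trees. Their main theorem, Theorem~\ref{thm:main} below, establishes the encoding, expresses the number of vertices through a meander system, and shows that every member of the family is a $3$-sphere. Budd and N\'emeth \cite{BN} have since studied the phase diagram of an extended model numerically.

\subsection{The original proof}

To our knowledge the only proof of the theorem is that of \cite{BL}. Once the correspondence between the gluing data is set up, two difficulties remain.
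\begin{enumerate}[label=(D\arabic*)]
\item\label{d:tree} \textbf{The distinguished edges must form a tree.} They arise from many identifications among the edges of a polygon, which could create cycles. In \cite[Sec.~3.3]{BL} the vertices are two-coloured, described as orbits of three pairings, and matched with the zones of the meander system.
\item\label{d:sphere} \textbf{The triangulation must be a sphere.} In \cite[Sec.~4.1]{BL} a collapsing sequence is built and converted into a local construction, by refining a result of Benedetti and Ziegler \cite{BZ}. The conclusion then rests on the theorem of Durhuus and Jonsson \cite{DJ} that locally constructible triangulations are spheres.
\end{enumerate}

\subsection{Ideas of the present proof}

We settle \ref{d:tree} without describing the vertices at all. Suppose there are $V$ vertices and $E$ is the set of distinguished edges. Connectedness gives $V\le |E|+1$, and the Euler characteristics of the vertex links give $V\ge |E|+1$. Equality in the first bound makes $E$ a tree, and equality in the second makes the triangulation a manifold. For \ref{d:sphere} we thicken three trees into three balls that fill this manifold. Two of them meet in a copy of the polygon, so together they form one ball, and two balls make a sphere. The topological input is limited to Euler characteristics of surfaces and the standard facts on dual cells and gluing of balls recalled in Section~\ref{sec:balls}.

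These two arguments are the contribution of this note, and their tools are classical. The count over links is the one behind the manifold criterion of Seifert and Threlfall \cite[\S 60]{ST}, which \cite[Sec.~4.4]{BL} applies to discrete vector fields. Thickening graphs in a triangulation is the usual way to obtain Heegaard splittings \cite{Sch}, and splittings into three handlebodies are studied in \cite{GL,Koenig}. One of our three trees is the \emph{middle graph} of \cite{BN}.

The bijection itself is that of Budd and Lionni, as is the idea of describing it by two pairings of sides (Section~\ref{sec:pairings}). We shorten its verification by treating trees of triangles and of tetrahedra together as clique complexes, a description familiar for stacked spheres (see e.g.\ \cite{Kalai}). No result of \cite{BL} is assumed. The further results of that paper, on local constructions, Morse gradients and enumeration, are not treated here.

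\section{The model and the main result}

All objects are considered up to orientation-preserving isomorphism. Loops and multiple edges are allowed, and incidences are counted with multiplicity.

\subsection{Triple-trees}\label{sec:triple}

Let $t$ be an oriented triangulated surface and $\pi$ a pairing of its boundary edges. We write $\Glue(t,\pi)$ for the closed oriented surface obtained by gluing paired edges. An \emph{outerplanar triangulation} with $2n$ triangles is a $(2n+2)$-gon triangulated by diagonals, with one boundary edge marked as the root. For such a $t$ it is classical that $\Glue(t,\pi)$ is a sphere exactly when $\pi$ is non-crossing, and the boundary of $t$ then becomes a spanning tree. Conversely, cutting a planar triangulation along a rooted spanning tree yields such a pair $(t,\pi)$.

Start from the sphere made of two triangles glued along their boundaries. A planar triangulation is \emph{Apollonian} if it is obtained from this one by repeatedly dividing a triangle into three around a new vertex. It is \emph{hierarchical} if it is obtained by repeatedly opening an edge and inserting two triangles that share the two sides at a new vertex. These are the definitions of \cite[Sec.~2.1]{BL}.

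A \emph{triple-tree} $(t,\pH,\pA)$ is an outerplanar triangulation $t$ with two non-crossing pairings of its boundary edges, such that
\begin{itemize}
\item $\Glue(t,\pH)$ is hierarchical, and no edge of its spanning tree lies on a cycle of length two;
\item $\Glue(t,\pA)$ is Apollonian.
\end{itemize}
View $\partial t$ as the equator of a sphere, and join the midpoints of paired edges by disjoint arcs, using one hemisphere for $\pH$ and the other for $\pA$. This is the \emph{meander system} $[\pH,\pA]$. Its \emph{loops} are the closed curves formed by the arcs, that is, the alternating cycles of the two pairings.

\subsection{Three-dimensional triangulations and their 2-complexes}

\paragraph{Triangulations.}
A \emph{$3$-dimensional triangulation} $T$ is a connected space obtained from finitely many oriented tetrahedra by gluing all their faces in pairs, by orientation-reversing affine maps. Two faces of one tetrahedron may be paired, and $T$ is not assumed to be a manifold. The \emph{link} of a vertex is the closed connected surface formed by the small triangles that cut off the tips of the tetrahedra at that vertex. The space $T$ is a manifold exactly when all links are spheres.

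A \emph{tree of tetrahedra} consists of tetrahedra glued along faces in the pattern of a tree. Performing only the gluings of $T$ that belong to a spanning tree of its dual graph gives a \emph{spanning tree of tetrahedra} $T_0$. The other triangles of $T$, with their edges and vertices, form the $2$-complex $T^{T_0}$.

\paragraph{Embedded 2-complexes.}
An \emph{embedded $2$-complex} $C$ consists of triangles glued along their sides, any number to an edge, with a cyclic order of the triangles around each edge. Vertices are identified only as these gluings require. The gaps between consecutive triangles around an edge are its \emph{corners}, and an edge with one corner is \emph{free}. The \emph{incidence graph} of $C$ joins each triangle to its three edges. If it is a tree, $C$ is a \emph{tree of triangles}.

Take two oppositely oriented copies of each triangle of $C$, its front and its back, and at each corner glue the sides of the two copies that face it. The resulting closed oriented surface is the \emph{contour} $\Split(C)$, and its edges are the corners of $C$. Identifying each front with its back gives back $C$, together with its cyclic orders. The complex $T^{T_0}$ inherits cyclic orders from $T$, and its contour is $\partial T_0$. Orientation conventions are chosen so that no mirror image is needed here.

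\paragraph{Cutting.}
Let $E$ be a set of edges of $T$. Take the triangles of $T^{T_0}$ apart and reassemble them only along the edges outside $E$, with the same cyclic orders. This gives an embedded $2$-complex $T^{T_0}_E$. The sides that lay on $E$ have become a set $\Cut(E)$ of free edges. A \emph{root on $E$} is an oriented edge of $E$ with a marked incident triangle of $T^{T_0}$, or equivalently an oriented edge of $\Cut(E)$.

\subsection{The bijection of Budd and Lionni}

For a hierarchical triangulation $h$, let $\Id[h]$ be the tree of triangles with contour $h$. It exists and is unique by Lemma~\ref{lem:clique} below.

\begin{theorem}[{Budd and Lionni \cite[Thm.~1]{BL}}]\label{thm:main}
Let $n\ge2$. Triple-trees with $2n$ triangles are in bijection with triples $(T,T_0,E)$, rooted on $E$, in which $T$ is a $3$-dimensional triangulation with $n-1$ tetrahedra, $T_0$ is a spanning tree of tetrahedra, $E$ is a spanning tree of edges, and
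\begin{equation}\label{eq:cond}
T^{T_0}_E\text{ is a tree of triangles having }\Cut(E)\text{ as a spanning tree.}
\end{equation}
If $(t,\pH,\pA)$ corresponds to $(T,T_0,E)$, then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\partial T_0=\Glue(t,\pA)$ and $T^{T_0}_E=\Id[\Glue(t,\pH)]$;
\item $T$ has one more vertex than $[\pH,\pA]$ has loops;
\item $T$ is homeomorphic to the $3$-sphere.
\end{enumerate}
\end{theorem}

The bound $n\ge 2$, also made in \cite[Sec.~3.4]{BL}, only says that there is a tetrahedron. It is convenient to drop the requirement that $E$ be a tree. We call $(T,T_0,E)$ \emph{tree-like} if $E$ is any set of edges satisfying \eqref{eq:cond}. Proposition~\ref{prop:bij} matches triple-trees with rooted tree-like triples, Proposition~\ref{prop:euler} shows that $E$ is then automatically a spanning tree, and Proposition~\ref{prop:sphere} gives the topology.

\section{From triple-trees to triangulations and back}

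\subsection{Trees of simplices are determined by their boundaries}

The \emph{clique complex} of a graph is the simplicial complex whose simplices are the sets of pairwise adjacent vertices.

\begin{lemma}\label{lem:clique}
The boundaries of trees of tetrahedra are the Apollonian triangulations with at least four triangles. The contours of trees of triangles are the hierarchical triangulations. In both cases the tree is recovered from the surface as the clique complex of its graph.
\end{lemma}

\begin{proof}
Either kind of tree is grown from one simplex by repeatedly attaching a simplex with one new vertex: a tetrahedron on a boundary triangle, or a triangle in a corner. The first move divides a triangle of the boundary into three. The second inserts a pair of triangles in an edge of the contour. These are the moves that define the two families, which proves the first two claims.

By induction along this growth, the tree is a simplicial complex with the same vertices and the same adjacent pairs as the surface. Moreover every clique is a simplex, because a clique containing the new vertex lies in the new simplex. The surface therefore determines the complex and its own map to the complex, and with them the orientation or the cyclic orders.
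\end{proof}

A tree $K$ of $n$ triangles thus has $n+2$ vertices and $2n+1$ edges. The edges of $\Split(K)$ between two adjacent vertices are the corners of the unique edge of $K$ between them. Hence
\begin{equation}\label{eq:free}
\text{the free edges of $K$ are the edges of $\Split(K)$ on no cycle of length two.}
\end{equation}

\subsection{Cutting replaces one pairing by another}\label{sec:pairings}

Let $T$ be any triangulation with $n-1$ tetrahedra, $T_0$ a spanning tree of tetrahedra, and $E$ any set of edges. The $2n$ triangles of $\partial T_0$ are the fronts and backs of the $n$ triangles of $T^{T_0}$. Let $\tau$ be the identification of fronts with backs, so that $T=T_0/\tau$. Taken apart, the $2n$ triangles have $6n$ sides. These are paired in two ways: by $\tau$, and by the pairing $\sigma$ that assembles $\partial T_0$.

By Lemma~\ref{lem:clique} all vertices and edges of $T_0$ lie on $\partial T_0$. So \emph{the edges of $T$ are the alternating cycles of $\sigma$ and $\tau$}. Both pairings reverse the direction of a side and the cycles have even length, so no edge is glued to itself in reverse.

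The choice of $E$ thus amounts to that of a set $X$ of sides stable under $\sigma$ and $\tau$. A root on $E$ amounts to an element of $X$, since the two directions of an edge of $\Cut(E)$ are those of its front and back copies. Let $t$ be the surface obtained by gluing, according to $\sigma$, only the sides outside $X$. Its set of boundary edges is $X$, and
\begin{equation}\label{eq:swap}
\partial T_0=\Glue(t,\sigma|_X),\qquad \Split\bigl(T^{T_0}_E\bigr)=\Glue(t,\tau|_X).
\end{equation}
The first identity is the definition of $\sigma$. For the second, an edge outside $E$ keeps its corners under cutting, so the sides outside $X$ are still glued by $\sigma$. An edge of $\Cut(E)$ has a single corner, which joins the front and back copies of one side, and these are paired by $\tau$.

\begin{proposition}\label{prop:bij}
The map $(T,T_0,E)\mapsto(t,\pH,\pA):=(t,\tau|_X,\sigma|_X)$ is a bijection from rooted tree-like triples with $n-1$ tetrahedra to triple-trees with $2n$ triangles. It satisfies Theorem~\ref{thm:main}\textup{(a)}, and the edges of $E$ correspond to the loops of $[\pH,\pA]$.
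\end{proposition}

\begin{proof}
Let $(T,T_0,E)$ be tree-like. By \eqref{eq:swap} and Lemma~\ref{lem:clique}, $\Glue(t,\pH)$ is hierarchical. The pairs of $\pH$ form its spanning tree $\Cut(E)$, which avoids cycles of length two by \eqref{eq:free}. Cutting along this tree gives $t$, so $t$ is outerplanar and $\pH$ is non-crossing. Next, $\Glue(t,\pA)=\partial T_0$ is Apollonian. In particular it is a sphere, so $\pA$ is non-crossing. We have obtained a triple-tree satisfying (a). The edges of $E$ are the alternating cycles in $X$, which are the loops.

Conversely, let a triple-tree be given. By \eqref{eq:swap} and Lemma~\ref{lem:clique} there is only one candidate for a preimage: $T_0$ must be the tree of tetrahedra bounded by $\Glue(t,\pA)$, the map $\tau$ must identify the fronts and backs of the triangles of $K=\Id[\Glue(t,\pH)]$, and $X$ must be the set of boundary edges of $t$, with the given root.

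This candidate works. The quotient $T=T_0/\tau$ is a triangulation, and $\sigma|_X=\pA$. By \eqref{eq:free} each pair of $\pH$ is the corner of a free edge of $K$, so $\tau|_X=\pH$. Thus $X$ is stable under both pairings and defines a set $E$ of edges of $T$. By \eqref{eq:swap} the complexes $T^{T_0}_E$ and $K$ are the quotients of the same contour by the same $\tau$. They are therefore equal, and $\Cut(E)$ is the spanning tree formed by the boundary of $t$.
\end{proof}

\subsection{The distinguished edges form a tree}

\begin{proposition}\label{prop:euler}
If $(T,T_0,E)$ is tree-like, then $E$ is a spanning tree and $T$ is a manifold.
\end{proposition}

\begin{proof}
Let $T$ have $V$ vertices and $n-1$ tetrahedra. The tree of triangles $T^{T_0}_E$ has $2n+1$ edges, of which $n+1$ lie in its spanning tree $\Cut(E)$. The other $n$ are the edges of $T$ outside $E$, so $T$ has $n+|E|$ edges. Taken together, the vertex links have two vertices for each edge of $T$, and six edges and four triangles for each tetrahedron. Their Euler characteristics therefore add up to $2(n+|E|)-2(n-1)$, and
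\[
2(|E|+1)\;=\;\sum_{v}\chi(\operatorname{link} v)\;\le\;2V\;\le\;2(|E|+1).
\]
The first inequality holds because each link is a closed connected surface. The second holds because $E$, being the image of $\Cut(E)$, is connected and contains every vertex of $T$. Both must be equalities. The first then says that every link is a sphere, and the second that $E$ is a tree.
\end{proof}

Propositions~\ref{prop:bij} and~\ref{prop:euler} give the bijection of Theorem~\ref{thm:main} with properties (a) and (b).

\section{Triple-tree triangulations are spheres}

\subsection{Thickened trees are balls}\label{sec:balls}

We use two standard facts, for $d\in\{2,3\}$ (see e.g.\ \cite[Chs.~1--3]{RS}).
\begin{enumerate}[label=(B\arabic*)]
\item\label{b:disc} Two $d$-balls glued along a $(d-1)$-ball in the boundary of each form a $d$-ball.
\item\label{b:sphere} Two $3$-balls glued along their entire boundaries form a $3$-sphere.
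\end{enumerate}
Both are proved by extending homeomorphisms radially from the boundary of a ball. For \ref{b:disc} with $d=3$ one first moves the disc to a hemisphere, by the Schoenflies theorem in the plane.

Let $Z$ be a triangulation of a closed $d$-manifold in which no edge is a loop. The \emph{dual cell} $v^*$ of a vertex $v$ is the set of points at which the barycentric coordinate of $v$ is largest, ties included. It is a cone over the link of $v$, hence a $d$-ball. The dual cells cover $Z$. Two of them, $u^*$ and $v^*$, meet in disjoint $(d-1)$-balls on their boundaries, one for each edge between $u$ and $v$. For a set $W$ of vertices put $W^*=\bigcup_{v\in W}v^*$.

\begin{lemma}\label{lem:ball}
If the subgraph of $Z$ induced on $W$ is a tree, then $W^*$ is a $d$-ball.
\end{lemma}

\begin{proof}
The cell of a leaf meets the union of the other cells in a single $(d-1)$-ball. Apply \ref{b:disc} and induction on $|W|$.
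\end{proof}

\subsection{A decomposition into three balls}

\begin{proposition}\label{prop:sphere}
If $(T,T_0,E)$ is tree-like, then $T$ is homeomorphic to the $3$-sphere.
\end{proposition}

\begin{proof}
By \ref{b:disc} $T_0$ is a ball, so we may view it as a cone over $\partial T_0$, with apex $c$. Triangulate this cone by joining $c$ to the barycentric subdivision $S$ of $\partial T_0$. The gluing $\tau$ respects $S$, so we obtain a new triangulation $Z$ of the space $T$, which is a manifold by Proposition~\ref{prop:euler}. The vertices of $Z$ are $c$ and the barycentres of the simplices of $T^{T_0}$. Its edges join $c$ to a barycentre, or record an incidence between two simplices of different dimensions, so none is a loop. Divide the barycentres into two sets.
\begin{itemize}
\item $U$ consists of the vertices of $T$ and the midpoints of the edges in $E$. It induces the tree $E$ with each edge subdivided.
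\item $M$ consists of the midpoints of the other edges and the centres of the triangles of $T^{T_0}$. It induces the incidence tree of $T^{T_0}_E$ with the leaves $\Cut(E)$ removed, which is again a tree.
\end{itemize}
By Lemma~\ref{lem:ball}, $T$ is the union of three balls $U^*$, $M^*$ and $c^*$.

We claim that $c^*\cap M^*$ is a disc. Radial projection from $c$ is a homeomorphism from $\partial c^*$ to $S$, and it preserves the ratios between the barycentric coordinates other than that of $c$. It therefore maps $c^*\cap M^*$ onto $N^*$, where $N$ is the set of vertices of $S$ that lie over $M$ and the dual cells are now taken in the surface $S$. Since $\partial T_0=\Glue(t,\pA)$, the set $N$ consists of the centres of the triangles of $t$ and the midpoints of its diagonals. It induces the dual tree of the triangulated polygon $t$, with each edge subdivided. The claim follows from Lemma~\ref{lem:ball} with $d=2$.

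By \ref{b:disc}, $c^*\cup M^*$ is a ball. The remaining dual cells form the ball $U^*$, and the two balls meet exactly in their common boundary. By \ref{b:sphere}, $T$ is a $3$-sphere.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\paragraph{The zones of the meander system.}
The detailed form of the theorem in \cite[Sec.~3.4]{BL} contains two more statements, which now follow as well. The first says that $T^{T_0}$ arises from $\Glue(t,\pA)$ by identifying triangles as in $\Id[\Glue(t,\pH)]$. This is how $\tau$ was recovered in Proposition~\ref{prop:bij}.

The second says that $E$ is isomorphic to the tree whose edges are the loops of $[\pH,\pA]$ and whose vertices are the \emph{zones} into which the loops cut the sphere. Gluing the two boundary edges joined by an arc identifies their endpoints on each side of the arc. Both $\pH$ and $\pA$ are glued in $T$, so all vertices of $t$ in one zone have the same image in $T$. The bijection from loops to edges of $E$ therefore extends to a graph homomorphism from the tree of zones onto $E$. The two trees have the same number of edges, hence of vertices, so it is an isomorphism.

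\end{document}
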